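\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\def\ch{{\rm ch}}
\def\pr{{\rm Pr}}

\title{A short proof of the Kim--Ok bound on dynamic choosability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper coloring of a graph $G$ is \emph{$r$-dynamic} if at least $\min\{r,d_G(v)\}$ colors appear on the neighbors of each vertex $v$. Kim and Ok showed that the corresponding list parameter $\ch_r(G)$ is close to the choice number $\ch(G)$ when the minimum degree is large. We give a short proof of their theorem, with the same constants, from one induction and the Lov\'asz Local Lemma. The proof does not count transversals, and so it also avoids a gap in the original argument for $r\geq 3$.
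\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that each node of a network stores one resource from its own list, and that adjacent nodes must store different resources. How much longer must the lists be if every node should also find $r$ different resources among its neighbors? This is the problem of dynamic choosability.

All graphs are finite and simple and have at least one edge. We write $N_G(v)$ and $d_G(v)$ for the neighborhood and the degree of a vertex $v$, and $\Delta(G)$ and $\delta(G)$ for the maximum and minimum degrees. Logarithms are natural. A \emph{transversal} of a family of sets is a set meeting all its members, and $\tau$ denotes the least size of a transversal. The empty family has $\tau=0$.

The \emph{choice number} $\ch(G)$ is the least $k$ such that $G$ can be properly colored from any lists of size $k$. A proper coloring $f$ is \emph{$r$-dynamic} if $|f(N_G(v))|\geq \min\{r,d_G(v)\}$ for every $v$. Requiring the coloring from the lists to be $r$-dynamic defines the \emph{$r$-dynamic choosability} $\ch_r(G)$.

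Dynamic coloring goes back to Montgomery \cite{M}; see \cite{CFLX} for a survey. The greedy bound of Jahanbekam, Kim, O and West \cite{JKOW} extends to lists and gives $\ch_r(G)\leq r\Delta(G)+1$. No bound in terms of $\ch(G)$ alone exists, since Esperet \cite{E} found graphs with $\ch(G)=3$ and $\ch_2(G)$ arbitrarily large. For graphs of large minimum degree, Kim and Ok \cite[Theorem 1.3]{KO} gave the following bound. They also assume $s\geq r-1$, which we do not need.

\begin{theorem}\label{thm:main}
Let $r\geq 2$ and $s\geq 1$ be integers, and let $G$ have maximum degree $\Delta$, minimum degree $\delta$ and choice number $\ell$. Then $\ch_r(G)\leq \ell+s+r-2$, provided that
\begin{equation}\label{hyp}
\big((r+1)\log\Delta+(r-1)\log r+1\big)\left(\frac{\ell+s}{s}\right)^{r-1}\leq\delta .
\end{equation}
\end{theorem}

From it they deduce that $\ch_r(G)\leq(1+o(1))\ch(G)$ when $r$ and $\Delta/\delta$ are bounded, and they bound $\ch_2(G)-\ch(G)$ for random graphs and triangle-free regular graphs.

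We keep the plan of Kim and Ok, which is to shrink each list to a random sublist of size $\ell$ and to use the Local Lemma to ensure that no $r-1$ colors meet all the sublists in a neighborhood. The main task is to bound the probability that a given neighborhood fails. In \cite{KO}, the only earlier proof we know, this takes three steps: an inductive count of the transversals of the full lists, an estimate with binomial coefficients of the probability that each one meets all the sublists, and a sum over these transversals.

We replace the three steps by a single induction, Lemma \ref{key}. The only estimate it uses is the probability that one sublist misses one color. Branching on the elements of one set is a classical way to handle transversals (see Erd\H{o}s and Lov\'asz \cite{EL}), and it underlies the count in \cite{KO} as well. The new point is to branch on a random sublist and to apply the induction to the probability itself.

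Section \ref{example} explains why the count should be avoided, and is not used later. Section \ref{proof} contains the whole proof, and Section \ref{consequences} records two by-products.

\section{Lists with many transversals}\label{example}

Lemma 3.1 of \cite{KO} asserts that a family of $k$-sets has at most $k^t$ transversals of size $t$, and it is applied with $t=r-1$. For a nonempty family this is true when $t=1$, so the case $r=2$ is unaffected. It fails already for $t=2$.

\begin{observation}
Let $k\geq2$ and $n\geq k+3$. Let $L_1,\dots,L_n$ be $k$-sets that share one color $c$ and are otherwise pairwise disjoint. Then they have more than $k^2$ transversals of size two.
\end{observation}

\begin{proof}
Each of the $n(k-1)\geq k^2+2k-3$ colors $x\neq c$ gives a transversal $\{c,x\}$.
\end{proof}

The bound $k^t$ does hold for inclusion-minimal transversals, but these do not account for all transversals of the sublists. In the example, $\{c\}$ is the only minimal transversal of size at most two. If exactly one sublist omits $c$, then $\{c\}$ is no longer a transversal, and yet two colors still meet all the sublists.

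\section{Proof of Theorem \ref{thm:main}}\label{proof}

The only result we quote is the symmetric Lov\'asz Local Lemma \cite{EL}, in the form given in \cite[Corollary 5.1.2]{AS}.

\begin{theorem}\label{LLL}
Consider finitely many events of probability at most $x$, each mutually independent of all but at most $d$ of the others. If $ex(d+1)\leq1$, then with positive probability none of them occurs.
\end{theorem}

To motivate the next lemma, imagine building a transversal one color at a time. A sublist misses each new color with probability at least $p$, and it is then a uniformly random subset of what remains of its list. So it should escape $t$ colors with probability at least $p^t$. We use the convention $0^0=1$.

\begin{lemma}\label{key}
Let $\ell,s\geq1$ and $n,t\geq0$ be integers, and put $p=\frac{s}{\ell+s}$. Let $L_1,\dots,L_n$ be finite sets of size at least $\ell+s+t-1$, and choose $\ell$-subsets $S_i\subseteq L_i$ independently and uniformly at random. Then
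$$\pr\big(\tau(S_1,\dots,S_n)\leq t\big)\leq(\ell+s)^t(1-p^t)^n .$$
\end{lemma}

\begin{proof}
The proof is by induction on $t$. If $n=0$ the right side is at least $1$, and if $t=0<n$ the left side is $0$. So let $n,t\geq1$.

Fix a color $c$, and note that $\pr(c\notin S_i)\geq1-\ell/|L_i|\geq p$ for every $i$. Let $I=\{i<n: c\notin S_i\}$, and let $B_c$ be the event that $\tau(S_i:i\in I)\leq t-1$. Given $I$, the sets $S_i$ with $i\in I$ are independent uniform $\ell$-subsets of the sets $L_i\setminus\{c\}$, which have size at least $\ell+s+t-2$. The induction hypothesis and independence therefore give
$$\frac{\pr(B_c)}{(\ell+s)^{t-1}}\leq\mathbb{E}\big[(1-p^{t-1})^{|I|}\big]=\prod_{i<n}\big(1-p^{t-1}\,\pr(c\notin S_i)\big)\leq(1-p^t)^{n-1}.$$

A transversal of size at most $t$ contains some $c\in S_n$, and its other colors show that $B_c$ occurs. Each $B_c$ is independent of $S_n$. Conditioning on $S_n$ and summing over its $\ell$ colors, we obtain
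$$\pr\big(\tau(S_1,\dots,S_n)\leq t\big)\leq\ell\,(\ell+s)^{t-1}(1-p^t)^{n-1}.$$
This suffices, because $\ell=(\ell+s)(1-p)\leq(\ell+s)(1-p^t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let every vertex $w$ have a list $L_w$ of size $\ell+s+r-2$.

If $\ell+s>r\Delta$, then for each $v$ pick $\min\{r,d_G(v)\}$ of its neighbors in $G$ and make them pairwise adjacent. The new graph has maximum degree at most $\Delta+(r-1)\Delta<|L_w|$, so it can be colored greedily from the lists, and this coloring is $r$-dynamic on $G$.

Now let $\ell+s\leq r\Delta$. Choose $\ell$-subsets $S_w\subseteq L_w$ independently and uniformly at random, and let $A_v$ be the event that $\tau(S_w:w\in N_G(v))\leq r-1$. Put $p=\frac{s}{\ell+s}$. By Lemma \ref{key} with $t=r-1$, and then by \eqref{hyp},
\begin{equation}\label{bad}
\pr(A_v)\leq(\ell+s)^{r-1}e^{-\delta p^{r-1}}\leq\frac{(r\Delta)^{r-1}}{e\,r^{r-1}\Delta^{r+1}}=\frac1{e\Delta^2}.
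\end{equation}
The event $A_v$ is determined by the sublists on $N_G(v)$, and at most $\Delta^2$ vertices, including $v$, have a neighbor in $N_G(v)$. So Theorem \ref{LLL} applies with $d+1=\Delta^2$, and we may fix sublists for which no $A_v$ occurs.

As $\ch(G)=\ell$, there is a proper coloring $f$ from these sublists. For each $v$, the set $f(N_G(v))$ meets every $S_w$ with $w\in N_G(v)$, so it has at least $r$ elements. Hence $f$ is $r$-dynamic.
\end{proof}

\section{Consequences of Theorem \ref{thm:main} and its proof}\label{consequences}

In this section $r\geq2$, and $G$, $\Delta$, $\delta$ and $\ell$ are as in Theorem \ref{thm:main}. The greedy case above serves only to replace $\ell+s$ by $r\Delta$ in \eqref{bad}. Leaving it out gives a condition that is weaker than \eqref{hyp} whenever $\ell+s<r\Delta$.

\begin{corollary}
We have $\ch_r(G)\leq\ell+s+r-2$ for every integer $s\geq1$ such that
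$$\big(2\log\Delta+(r-1)\log(\ell+s)+1\big)\left(\frac{\ell+s}{s}\right)^{r-1}\leq\delta .$$
\end{corollary}

\begin{proof}
The first inequality in \eqref{bad} holds for every $s\geq1$, and the hypothesis says that its right side is at most $1/(e\Delta^2)$. The rest of the proof is unchanged.
\end{proof}

Taking $s=1$ in Theorem \ref{thm:main} gives the following statement, which appears as \cite[Corollary 4.2]{KO}. For $r\geq3$ this value of $s$ lies outside the range $s\geq r-1$ assumed in their main theorem.

\begin{corollary}
We have $\ch_r(G)\leq\ell+r-1$ whenever
$$\big((r+1)\log\Delta+(r-1)\log r+1\big)(\ell+1)^{r-1}\leq\delta .$$
\end{corollary}

\end{document}
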